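# Persistent homology of periodic filtrations in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner and Heiss defined a lattice-independent, stable barcode for the connected components of a periodic filtration, and asked for an extension to higher homology. We give one for every homological degree, every dimension and every field. The number of copies of a bar in a ball of radius $r$ is $c\,r^q+O(r^{q-1})$, where $q$ is a Krull dimension and $c$ is the weighted volume of a tropical fan. These monomials classify periodic persistent homology up to isomorphisms that change radii by a bounded amount. They satisfy an isometry theorem, and hence bottleneck stability with constant 1, even between incommensurable lattices. In fixed dimension they are computable in polynomial time. We also extend the signed barcode of Edelsbrunner and Heiss itself to all degrees.

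## 1. Introduction

### Previous results

The homology of a crystal is usually infinite-dimensional. Computing on a finite window creates boundary artefacts, and computing on a torus gives an answer that depends on the unit cell. Onus and Robins [OR] asked whether an infinite crystal has a well-defined persistence diagram, how to normalise it independently of the unit cell, and how it relates to large finite domains.

Edelsbrunner and Heiss [EH] solved the problem in degree zero, building on the periodicity lattice of a component [CM, OR]. They count the translates of a component in a ball by a *shadow monomial* $c\,r^q$. The exponent distinguishes clumps, strings, sheets and blocks. Their barcode has signed multiplicities, is independent of the lattice, and is computable in near-linear time. It is stable for the cellular $\ell_1$-distance, with a constant that grows with the complex. They pose the extension to higher degrees as an open problem [EH, §7].

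In higher degrees, two kinds of results were available.

* Onus and Skraba [OS1, OS2] classify the cycles of a finite quotient that do not lift to the periodic space. This does not assign growth rates or densities to bars, and they note that the method of [EH] does not extend straightforwardly.
* Persistence diagrams normalised by volume converge [HST], and diagrams with values in a Grothendieck group are stable [MP]. For periodic complexes in $\mathbb R^d$, both see only features whose number grows like $r^d$.

### Setting

Fix a field $\mathbb F$, a degree $k\ge0$ and a dimension $d\ge1$. Let $\mathbb B_r\subset\mathbb R^d$ be the closed ball of radius $r$ about the origin, and let $\Lambda\subset\mathbb R^d$ be a lattice of rank $d$. A **$\Lambda$-periodic filtration** consists of:

* a CW complex $K$ with a $\Lambda$-action that permutes the cells with finitely many orbits;
* a $\Lambda$-equivariant position in $\mathbb R^d$ for each cell, such as its barycentre;
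* a $\Lambda$-invariant filter $F$ on the cells, whose sublevel sets $K_t$ are subcomplexes.

This includes the setting of [EH]. It also includes the Čech filtration of a periodic point set, truncated beyond the covering radius, after which its homology is constant.

Let $t_1<\dots<t_\ell$ be the filter values. Let $Z_i$ and $B_i$ be the $k$-cycles and $k$-boundaries of $K_{t_i}$. Put $Z_0=B_0=0$, $t_{\ell+1}=\infty$ and $B_{\ell+1}=Z_\ell$. Define
$$P_{ij}=Z_i\cap B_j,\qquad Q_{ij}=P_{i-1,j}+P_{i,j-1},\qquad M_{ij}=P_{ij}/Q_{ij}.$$
For a bar $I=[t_i,t_j)$, write $M_I=M_{ij}$. This is the usual multiplicity space of $I$; compare [CB]. Here it is a finitely generated module over the Laurent polynomial ring $A=\mathbb F[\Lambda]$. We count the copies of $I$ in a ball by
$$h_I(r)=\dim_{\mathbb F}\{\text{classes in }M_I\text{ represented by a cycle whose cells have positions in }\mathbb B_r\}.$$

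### Results

**Theorem A (counting).** *If $M_I\neq0$, then*
$$h_I(r)=c\,r^q+O(r^{q-1}),$$
*where $c>0$ and $q\in\{0,\dots,d\}$ is the Krull dimension of $M_I$. There are finitely many $q$-dimensional polyhedral cones $\sigma$ and positive integers $m_\sigma$ such that*
$$c=\sum_\sigma m_\sigma\,\frac{\operatorname{covol}(\Lambda\cap\sigma^\perp)}{\operatorname{covol}\Lambda}\,\operatorname{vol}_q(\sigma\cap\mathbb B_1).\tag{1}$$

Put $\mu(I)=c\,r^q$, and put $\mu=0$ on all other intervals. We call $\mu$ the **monomial barcode**. The definition of $h_I$ does not mention $\Lambda$, and moving the origin changes $r$ by $O(1)$. So $\mu$ is independent of the lattice and invariant under isometries. The shadow monomial of [EH] is the case of (1) in which the cones fill one linear subspace.

A *radial space* is a vector space $V$ exhausted by increasing finite-dimensional subspaces $V(r)$, $r\ge0$. A linear map $V\to V'$ is *bounded* if, for some $s$, it sends $V(r)$ into $V'(r+s)$ for all $r$. A *bounded isomorphism* is a bounded map with a bounded inverse. We make $H_t=H_k(K_t)$ radial using the cycles in $\mathbb B_r$. An interleaving is bounded if each of its maps is. No equivariance is required.

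Order monomials by their size for large $r$, and let $\oplus$ denote the leading term of a sum. Monomials of exponent zero are required to be integers. Two bars are *$\varepsilon$-close* if corresponding endpoints differ by at most $\varepsilon$, with $\infty-\infty=0$. A bar is *long* if its length exceeds $2\varepsilon$. An **$\varepsilon$-matching** of $\mu$ and $\mu'$ assigns a monomial $\gamma(I,J)\ge0$ to each $\varepsilon$-close pair so that
$$\bigoplus\nolimits_J\gamma(I,J)\le\mu(I),\qquad \bigoplus\nolimits_I\gamma(I,J)\le\mu'(J),$$
with equality for long bars. The bottleneck distance $d_B$ is the infimum of the $\varepsilon$ for which such a matching exists.

**Theorem B (structure, isometry, stability).**

1. *The persistence module $H$ is boundedly isomorphic to $\bigoplus_I M_I\otimes\mathbb F_I$, where $\mathbb F_I$ is the interval module.*
2. *Take two periodic filtrations, with arbitrary lattices in $\mathbb R^d$. Their persistence modules admit a bounded $\varepsilon$-interleaving if and only if their monomial barcodes admit an $\varepsilon$-matching. In particular, $\mu$ is a complete invariant up to bounded isomorphism, and $d_B$ is an extended metric on these barcodes.*
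3. *For two periodic filters on the same complex, $d_B(\mu_F,\mu_G)\le\|F-G\|_\infty$. For the Čech filtrations of two periodic point sets, $d_B$ is at most their Hausdorff distance.*

To my knowledge, parts 2 and 3 are new even in degree zero.

**Theorem C (algorithm).** *Fix $d$, and let $\mathbb F$ be finite or $\mathbb Q$. Suppose $K$ has $n$ orbits of cells, and its boundary matrices over $A$ have exponents of absolute value at most $D$ in a given basis of $\Lambda$. Then all bars, their exponents, and the cones and weights in (1) can be computed exactly in time polynomial in $n$, $D$ and the bit size of the input.*

**Theorem D (the signed barcode).** *In every degree $k$ there is a signed barcode with $d+1$ parts, which for $k=0$ is the periodic barcode of [EH]. It is invariant under isometries and passage to sublattices, and is computable as in Theorem C. It is Lipschitz from the cellular $\ell_1$-distance to the alternating Wasserstein distance, with a constant depending only on $K$ and $\Lambda$.*

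Periodicity lattices alone cannot describe higher degrees, even in three-space.

**Theorem E (universality).** *Let $d=3$ and let $\mathbb F$ be a prime field. Every finitely generated $A$-module occurs as $M_I$, in degree one, for some periodic filter on a periodic triangulation of $\mathbb R^3$.*

Proposition 7 relates $\mu$ to finite windows, which is the third question of [OR]. Proposition 8 answers the closing question of [EH] on Delaunay triangulations. Theorem C is a complexity result: its exponent depends on $d$, and we do not match the near-linear running time known in degree zero.

## 2. Counting in Euclidean balls

Growth along dilates of a lattice polytope is governed by a classical Hilbert polynomial; see [KK]. For a round ball, that theory does not apply directly. We instead order monomials by their distance from the origin. This order is not translation-invariant, but we show that it is locally governed by finitely many initial modules.

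The free module $A^m$ has an $\mathbb F$-basis of *terms* $(u,i)=x^ue_i$, where $u\in\Lambda$ is the *position*. For a subspace $N$, let $N(r)$ consist of its elements supported in $\mathbb B_r$. Order the terms by $|u|$, breaking ties in any fixed way. The *leading term* of a nonzero element is its largest term. Let $\operatorname{lead}N$ be the set of leading terms of elements of $N$. By Gaussian elimination,
$$\dim N(r)=\#\{(u,i)\in\operatorname{lead}N:|u|\le r\}.\tag{2}$$

We use the following result of Liang, which extends Dubé's bound from ideals to modules.

**Degree bound** [Li, Theorems 37 and 41]. *Fix $v$. If a submodule of $\mathbb F[y_1,\dots,y_v]^m$ is generated in degree at most $\delta$, then its reduced Gröbner basis, for any monomial order, has degree bounded by a polynomial in $m$ and $\delta$. The polynomial depends only on $v$.*

### 2.1 Initial modules

For $w\in\mathbb R^d$, let $\operatorname{in}_wf$ be the part of $f$ whose positions maximise $\langle w,\cdot\rangle$. For a submodule $N$, the forms $\operatorname{in}_wf$ with $f\in N$ span a submodule $\operatorname{in}_wN$. Given $E\subset\Lambda\setminus\{0\}$, call $g$ *$E$-small* if any two distinct positions in its support differ by an element of $E$. The next lemma is a form of the finiteness of the Gröbner fan.

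**Lemma 1.** *For each submodule $N\subset A^m$ there is a finite $E$ such that, for every $w$, the module $\operatorname{in}_wN$ is spanned by the forms $\operatorname{in}_wg$ of $E$-small elements $g\in N$.*

*Proof.* Fix a basis $b_1,\dots,b_d$ of $\Lambda$. Given $w$, choose signs with $\langle w,\pm b_i\rangle\ge0$, and let $R\subset A$ be the polynomial ring in the $d$ chosen variables $x^{\pm b_i}$. Comparing terms first by $w$ and then by a fixed monomial order gives a monomial order on $R^m$.

Only $2^d$ rings $R$ occur. So the reduced Gröbner basis of $N\cap R^m$ has degree bounded independently of $w$. By the division algorithm, its initial forms generate $\operatorname{in}_w(N\cap R^m)$. Finally, every element of $N$ has a translate in $R^m$, and translates of $E$-small elements are $E$-small. ∎

Fix such an $E$, valid for all submodules under consideration. We may assume that $E=-E$ and that $E$ contains a basis of $\Lambda$. The hyperplanes $e^\perp$, $e\in E$, partition $\mathbb R^d$ into finitely many relatively open *cones* $\sigma$. The space $\sigma^\perp$ is spanned by vectors of $E$, so $\Lambda_\sigma=\Lambda\cap\sigma^\perp$ has rank $d-\dim\sigma$.

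If $g$ is $E$-small, then $\operatorname{in}_wg$ is the same for all $w\in\sigma$, and it is supported in one coset of $\Lambda_\sigma$. Hence $N^\sigma:=\operatorname{in}_wN$ depends only on $\sigma$, and it is the direct sum of its parts on these cosets. Write $N^\sigma_0$ for the part on $\Lambda_\sigma$.

Call $w$ **$(\rho,\lambda)$-generic** if every $a\in\Lambda$ with $a\in E$ or $|a|\le2\rho$ satisfies
$$\langle w,a\rangle=0\quad\text{or}\quad|\langle w,a\rangle|\ge\lambda.$$

**Lemma 2 (local comparison).** *Given $N$, $\sigma$ and $\rho>0$, there are $\lambda$ and $\delta$ with the following property. Let $w\in\sigma$ be $(\rho,\lambda)$-generic, and let $u\in\Lambda$ satisfy $|u-w|\le\rho$. Then*
$$(u,i)\in\operatorname{lead}N\iff(u,i)\in\operatorname{lead}N^\sigma.$$
*When this holds, $(u,i)$ is the leading term of an element of $N$ supported within distance $\delta$ of $u$.*

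*Proof.* If $|u+a|\le|u|$, then $|a|^2+2\langle u,a\rangle\le0$, and therefore
$$2\langle w,a\rangle\le2\rho|a|-|a|^2\le\rho^2.\tag{3}$$
Take $\lambda>\rho^2/2$.

Suppose $f\in N$ has leading term $(u,i)$, and let $u+a$ be a position in its support. If $\langle w,a\rangle>0$, then (3) gives $|a|<2\rho$ and $\langle w,a\rangle<\lambda$, contradicting genericity. So $(u,i)$ occurs in $\operatorname{in}_wf\in N^\sigma$ and is its leading term.

Conversely, suppose $f\in N^\sigma$ has leading term $(u,i)$. Replace $f$ by its part on $u+\Lambda_\sigma$. Its positions $u+a$ now satisfy $\langle w,a\rangle=0$, so $|a|\le2\rho$ by (3). Thus $v=x^{-u}f$ lies in the finite-dimensional space $N_0^\sigma(2\rho)$, which does not depend on $u$ or $w$.

Fix a basis of this space. Each basis vector is a linear combination of initial forms, supported in $\Lambda_\sigma$, of $E$-small elements of $N$. Taking the same combinations of those elements defines a linear lift $v\mapsto\tilde v\in N$. The differences $\tilde v-v$ are supported in a fixed finite set. Each position $y$ in that set lies in $\Lambda_\sigma+e$ for some $e\in E$ that is negative on $\sigma$. Genericity gives $\langle w,y\rangle\le-\lambda$, so
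$$|u+y|^2-|u|^2\le|y|^2+2\rho|y|-2\lambda<0$$
once $\lambda$ is large. Hence $x^u\tilde v\in N$ has leading term $(u,i)$, and its support is within a fixed distance of $u$. ∎

**Lemma 3 (compactness).** *Every sequence in $\Lambda$ has a subsequence $(u_j)$ for which there are $\rho$, a cone $\sigma$ and points $w_j\in\sigma$ with $|u_j-w_j|\le\rho$, such that for every $\lambda$ the point $w_j$ is $(\rho,\lambda)$-generic for large $j$.*

*Proof.* By a diagonal argument, assume that $\langle u_j,a\rangle$ converges in $[-\infty,\infty]$ for each $a\in\Lambda$. The vectors $a$ with finite limit form a subgroup $L$. Let $w_j$ be the orthogonal projection of $u_j$ to $L^\perp$.

The vectors $u_j-w_j$ lie in the span of $L$ and have bounded inner products with a basis of $L$. So they are bounded. It follows that $\langle w_j,a\rangle=0$ for $a\in L$, and $|\langle w_j,a\rangle|\to\infty$ for $a\notin L$. Pass to a subsequence for which all $w_j$ lie in one cone. ∎

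### 2.2 An Artin–Rees property for balls

**Proposition 4.** *For each submodule $N\subset A^m$ there is $\delta$ such that, for all $r$,*
$$N(r)\subset\sum_{|u|\le r}x^uN(\delta)\subset N(r+\delta).$$

*Proof.* There is a $\delta$ such that every $(u,i)\in\operatorname{lead}N$ is the leading term of an element of $x^uN(\delta)$. Otherwise a sequence of terms requiring $\delta\to\infty$ would contradict Lemmas 3 and 2. Now cancel the leading term of $f\in N(r)$ repeatedly by such elements. The process ends, because each term has finitely many predecessors. The second inclusion is clear. ∎

Make a finitely generated $A$-module $M$ radial by setting $M(r)=\sum_{|u|\le r}x^uV$, where $V$ is a finite-dimensional generating subspace.

**Corollary 5.**

1. *Every $A$-linear map between finitely generated modules is bounded. In particular, the choice of $V$ does not matter up to bounded isomorphism.*
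2. *Every $A$-linear surjection between them has a bounded $\mathbb F$-linear section.*
3. *If $N\subset N'\subset A^m$, the images of the spaces $N'(r)$ define the same radial structure on $N'/N$, up to a bounded shift of $r$.*

*Proof.* For 1, the image of $V$ lies in some $M'(s)$. For 2, generate the target by the image of $V$, so that $M(r)\to M'(r)$ is onto for each $r$, and lift a basis adapted to the spaces $M'(r)$. Part 3 is Proposition 4. ∎

### 2.3 The counting theorem

Let $N\subsetneq N'\subset A^m$ be submodules, and put
$$m_\sigma=\dim_{\mathbb F}N'^\sigma_0/N^\sigma_0\in\mathbb N\cup\{\infty\}.$$
Let $T$ be the union of the cones with $m_\sigma\ne0$. It contains the cone $\{0\}$. Let $q=\dim T$. When $N'=A$, the set $T$ is the tropical variety of the ideal $N$ [BG, MS], but we use no results about tropical varieties.

**Theorem 6.** *The numbers $m_\sigma$ are finite for the $q$-dimensional cones $\sigma\subset T$. With $c$ given by the sum (1) over these cones,*
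$$\dim N'(r)/N(r)=c\,r^q+O(r^{q-1}).$$
*The integer $q$ is the Krull dimension of $N'/N$.*

*Proof.* Put $S=\operatorname{lead}N'\setminus\operatorname{lead}N$ and $S^\sigma=\operatorname{lead}N'^\sigma\setminus\operatorname{lead}N^\sigma$. By (2), we must count the terms of $S$ in $\mathbb B_r$. We always apply Lemma 2 to both $N$ and $N'$.

*Step 1: $S$ lies within a bounded distance of $T$.* Otherwise, take terms of $S$ whose distance from $T$ tends to infinity. By Lemmas 3 and 2, infinitely many of them lie in one $S^\sigma$ and within a fixed distance of $\sigma$. But $S^\sigma\ne\emptyset$ implies $\sigma\subset T$, a contradiction.

Thus $S$ has $O(r^q)$ terms in $\mathbb B_r$. If $q=0$, then $S$ is finite, of size $\dim N'/N=m_{\{0\}}$, which agrees with (1). Assume from now on that $q\ge1$.

*Step 2: one cone.* Let $\sigma\subset T$ have dimension $q$, and let $\pi_\sigma$ be the orthogonal projection onto its span. The lattice $\pi_\sigma\Lambda$ has covolume $\operatorname{covol}\Lambda/\operatorname{covol}\Lambda_\sigma$. So it has $\kappa_\sigma r^q+O(r^{q-1})$ points in $\sigma\cap\mathbb B_r$, where
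$$\kappa_\sigma=\frac{\operatorname{covol}\Lambda_\sigma}{\operatorname{covol}\Lambda}\operatorname{vol}_q(\sigma\cap\mathbb B_1)>0.$$

The fibre in $\Lambda$ over a point $w\in\pi_\sigma\Lambda$ is a coset of $\Lambda_\sigma$. By translation, it carries exactly $m_\sigma$ terms of $S^\sigma$.

We claim that for each finite $m'\le m_\sigma$, at least $m'$ of these terms lie within a distance $\rho$ of $w$, with $\rho$ independent of $w$. Choose $m'$ elements of $N'^\sigma_0$ that are independent modulo $N^\sigma_0$. Translate them by a point of the fibre nearest to $w$. Their supports then lie within a fixed distance $\rho$ of $w$. On the fibre we have $|u|^2=|w|^2+|u-w|^2$, so the terms within distance $\rho$ of $w$ form an initial segment of the order. Gaussian elimination on this segment proves the claim.

If $w\in\sigma$ is $(\rho,\lambda)$-generic, these $m'$ terms lie in $S$, by Lemma 2. The non-generic $w$ lie within a bounded distance of finitely many hyperplanes of $\operatorname{span}\sigma$, so $O(r^{q-1})$ of them are in $\mathbb B_r$. Hence $S$ has at least $m'\kappa_\sigma r^q-O(r^{q-1})$ terms in $\mathbb B_r$. The upper bound from Step 1 is independent of $m'$, so $m_\sigma<\infty$.

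Now take $m'=m_\sigma$ in the claim. It shows that the set
$$S^\sigma_+=\{(u,i)\in S^\sigma:\pi_\sigma u\in\sigma\}$$
has $|u-\pi_\sigma u|$ bounded. Therefore it has $m_\sigma\kappa_\sigma r^q+O(r^{q-1})$ terms in $\mathbb B_r$.

*Step 3: all cones.* Choose $\rho$ larger than the distance bounds from Steps 1 and 2, and let $\lambda$ work in Lemma 2 for all cones. Let $Y$ be the union of the following subspaces:

* the spans of the cones of dimension less than $q$;
* the spaces $\operatorname{span}\sigma\cap a^\perp$, where $\sigma\subset T$ has dimension $q$ and $a\in\Lambda\setminus\Lambda_\sigma$ satisfies $a\in E$ or $|a|\le2\rho$.

There are finitely many of these, each of dimension less than $q$. So any fixed neighbourhood of $Y$ contains $O(r^{q-1})$ terms in $\mathbb B_r$.

Suppose $u$ is within distance $\rho$ of a point $p$ of a cone $\sigma\subset T$, and is sufficiently far from $Y$. Then $\dim\sigma=q$, and the following hold.

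* The point $\pi_\sigma u$ lies in $\sigma$. Otherwise the segment from $p$ to $\pi_\sigma u$ would meet the relative boundary of $\sigma$, which lies in $Y$, within distance $\rho$ of $u$.
* The point $\pi_\sigma u$ is $(\rho,\lambda)$-generic, because it is far from $Y$.
* No other cone of $T$ comes within distance $\rho$ of $u$. Such a cone would also have dimension $q$, and some $e\in E$ would have different signs on the two cones, say nonzero on $\sigma$. Then $|\langle p,e\rangle|\le2\rho|e|$, which puts $u$ near $Y$.

By Lemma 2, outside a fixed neighbourhood of $Y$ the set $S$ is therefore the disjoint union of the sets $S_+^\sigma$. Summing the counts from Step 2 proves the asymptotic formula.

Finally, the Euclidean norm on $\Lambda$ is comparable to word length. By Hilbert's theorem, the growth degree of a finitely generated module with respect to word length is its Krull dimension. Corollary 5(3) identifies that degree with $q$. ∎

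**Proof of Theorem A.** Choosing one oriented cell in each orbit identifies $C_k(K)$ with $A^m$. Cell positions and term positions differ by a bounded amount. Apply Theorem 6 to $Q_{ij}\subset P_{ij}$. ∎

By Corollary 5, every finitely generated module $M$ has a well-defined growth monomial $\mu(M)$, with $\mu(0)=0$. Writing $M=A^m/N$ and a submodule as $M'=N'/N$ gives
$$\mu(M)=\mu(M')\oplus\mu(M/M').\tag{4}$$

## 3. The structure theorem and finite windows

**Proof of Theorem B(1).** By Corollary 5, choose bounded sections $M_{ij}\to P_{ij}$ for all $i,j$. We claim that their sum
$$\bigoplus_{i'\le i,\ j'\le j}M_{i'j'}\longrightarrow P_{ij}$$
is a bounded isomorphism.

For injectivity, suppose elements $z_{i'j'}$ in the images of the sections sum to zero and are not all zero. Take the lexicographically largest $(a,b)$ with $z_{ab}\ne0$. Let $y$ be the sum of the elements with $i'<a$. Then $y\in Z_{a-1}$, and $y=-\sum_{j'\le b}z_{aj'}\in B_b$. So $z_{ab}=-y-\sum_{j'<b}z_{aj'}$ lies in $Q_{ab}$. This forces $z_{ab}=0$, a contradiction.

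We construct a bounded inverse by induction on $i+j$. Subtract from $z\in P_{ij}$ the lift of its class in $M_{ij}$. Split the remainder using a bounded section of $P_{i-1,j}\oplus P_{i,j-1}\to Q_{ij}$, and apply the induction hypothesis. By Corollary 5, each step increases the radius by a bounded amount.

Since $Z_i=P_{i,\ell+1}$ and $B_i=P_{ii}$, we obtain bounded isomorphisms
$$H_{t_i}\cong\bigoplus_{i'\le i<j'}M_{i'j'}.$$
They use the same sections for all $i$, so they commute with the persistence maps. ∎

Let $K^r$ be the largest subcomplex whose cells have positions in $\mathbb B_r$. Define $M_I(K^r)$ by the same formulas as $M_I$. Its dimension is the multiplicity of $I$ in the ordinary barcode of this finite window. The next proposition says that $\mu$ counts the bars of a window that survive enlarging it.

**Proposition 7.** *There is a constant $s$ such that, for $r\ge s$ and $r'\ge r+s$,*
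$$h_I(r-s)\le\operatorname{rank}\big(M_I(K^r)\to M_I(K^{r'})\big)\le h_I(r).$$
*Moreover, $\dim M_I(K^r)=h_I(r)+O(r^{d-1})$.*

*Proof.* Write $P,Q$ for $P_{ij},Q_{ij}$, and $P^r,Q^r$ for their analogues in $K^r$. The faces of a cell lie within a bounded distance of it. Apply Corollary 5(2) to the boundary maps onto the modules $B_j$, and to $P_{i-1,j}\oplus P_{i,j-1}\to Q$. This gives an $s$ with
$$P(r-s)\subset P^r\subset P(r),\qquad Q(r-s)\subset Q^r\subset Q(r).$$
So $P^r\cap Q^{r'}=P^r\cap Q$, and the rank in question is the dimension of the image of $P^r$ in $M_I$. The first claim follows. The second follows because $\mathbb B_r\setminus\mathbb B_{r-s}$ contains $O(r^{d-1})$ cells. ∎

## 4. The isometry theorem

### From interleavings to matchings

The first step adapts Bjerkevik's triangular matrix argument [Bj] to bounded maps. Let $(\varphi,\psi)$ be a bounded $\varepsilon$-interleaving, and decompose both modules by Theorem B(1).

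Choose a time exceeding all finite endpoints by more than $2\varepsilon$, and set both modules to zero from that time on. This preserves the interleaving, and it preserves which bars are long and which pairs are close. So we may assume that all bars $I=[I^-,I^+)$ are finite.

Let $\Phi_{JI}:M_I\to M'_J$ be the component of $\varphi_{I^-}$, or zero if $I^-+\varepsilon\notin J$. It is bounded. By naturality, it is also the component of $\varphi_t$ whenever $t\in I$ and $t+\varepsilon\in J$. Naturality further gives
$$\Phi_{JI}\ne0\ \Longrightarrow\ J^-\le I^-+\varepsilon<J^+\le I^++\varepsilon.\tag{5}$$
Define $\Psi_{IJ}$ from $\psi$ in the same way.

Let $\mathcal I$ be a set of long bars of the first module. Let $\mathcal J$ be the set of bars of the second that are $\varepsilon$-close to some member of $\mathcal I$. Put $\alpha(I)=I^-+I^+$, and take $I,I'\in\mathcal I$ with $\alpha(I)\le\alpha(I')$. Since both are long,
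$$2I^-+2\varepsilon<\alpha(I)\le\alpha(I')<2I'^+-2\varepsilon,$$
so $I^-+2\varepsilon<I'^+$. We claim that
$$\sum_J\Psi_{I'J}\Phi_{JI}=\begin{cases}\mathrm{id}&I=I',\\0&I\ne I'.\end{cases}\tag{6}$$
If $I^-+2\varepsilon\in I'$, this is a component of the interleaving identity at time $I^-$. Otherwise $I^-+2\varepsilon<I'^-$, so $I\ne I'$, and every summand vanishes by (5).

Only bars $J\in\mathcal J$ contribute to (6). Indeed, if a contributing $J$ were close to neither $I$ nor $I'$, then (5) would give $\alpha(I')<\alpha(J)<\alpha(I)$. Hence the composite
$$\bigoplus_{I\in\mathcal I}M_I\xrightarrow{\ \Phi\ }\bigoplus_{J\in\mathcal J}M'_J\xrightarrow{\ \Psi\ }\bigoplus_{I\in\mathcal I}M_I$$
is block triangular with identity blocks on the diagonal. So $\Phi$ is a bounded injection, and
$$\bigoplus_{I\in\mathcal I}\mu(I)\le\bigoplus_{J\in\mathcal J}\mu'(J).\tag{7}$$
The same holds with the two modules exchanged.

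We now use a standard consequence of Hoffman's circulation theorem [FF, Ch. II]. Give each vertex of a finite bipartite graph a finite lower bound and an upper bound at least as large, possibly infinite. Suppose that, for each set of vertices on one side, the sum of its lower bounds is at most the sum of the upper bounds of its neighbours. Then there are nonnegative edge weights whose sum at each vertex lies between its bounds. The weights can be chosen integral if the finite bounds are integers.

Fix $q$. Take as vertices the bars of exponent at least $q$, and join the $\varepsilon$-close pairs. A bar with monomial $c\,r^q$ gets the bounds $[c,c]$ if it is long and $[0,c]$ otherwise. A bar of larger exponent gets $[0,\infty]$. The hypothesis holds by (7), so we obtain weights $\gamma_q$, integral when $q=0$. Define
$$\gamma(I,J)=\gamma_q(I,J)\,r^q,$$
where $q$ is the smaller of the exponents of $I$ and $J$.

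At a bar of exponent $q$, no incident monomial has larger exponent, and the coefficients of $r^q$ sum to its total $\gamma_q$-weight. Thus $\gamma$ is an $\varepsilon$-matching.

### From matchings to interleavings

This direction uses the error term in Theorem A. Suppose that $\dim V(r)$ and $\dim V'(r)$ both equal $c\,r^q+O(r^{q-1})$, with $c>0$. We claim that $V$ and $V'$ are boundedly isomorphic.

For $q=0$, both have dimension $c$. For $q\ge1$, the inequality $(r+s)^q-r^q\ge s(r+s)^{q-1}$ gives a constant $s$ with
$$\dim V(r)\le\dim V'(r+s),\qquad\dim V'(r)\le\dim V(r+s)$$
for all $r\ge0$. Choose ordered bases whose initial segments span the spaces $V(r)$ and $V'(r)$. Matching the bases in order gives a bounded isomorphism.

Now let $\gamma$ be an $\varepsilon$-matching. Model a monomial $c\,r^q$ by a radial space with $\dim V(r)=\lfloor c\,r^q\rfloor$, and let $V_{IJ}$ model $\gamma(I,J)$. For each $I$, choose a monomial $\xi_I$ with $\xi_I\oplus\bigoplus_J\gamma(I,J)=\mu(I)$, taking $\xi_I=0$ if $I$ is long. Let $V_I$ model $\xi_I$. The claim gives a bounded isomorphism
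$$M_I\cong V_I\oplus\bigoplus\nolimits_JV_{IJ},$$
and likewise for each $M'_J$.

The identity of $V_{IJ}$ induces an $\varepsilon$-interleaving of $V_{IJ}\otimes\mathbb F_I$ and $V_{IJ}\otimes\mathbb F_J$. The remaining summands have length at most $2\varepsilon$, so they are $\varepsilon$-interleaved with zero. This proves the equivalence in Theorem B(2).

The case $\varepsilon=0$ gives completeness. Composing interleavings gives the triangle inequality. For small $\varepsilon$, all bars are long and distinct bars are not close, so $d_B=0$ implies that the barcodes are equal.

### Proof of Theorem B(3)

For two filters on one complex, the inclusions of sublevel sets give an interleaving that does not move cycles. It is therefore bounded.

For point sets at Hausdorff distance $\varepsilon$, choose maps in both directions that move each point by at most $\varepsilon$. They induce simplicial maps from the Čech complex of one set at radius $t$ to that of the other at radius $t+\varepsilon$. Their composites are contiguous to the inclusions, so they give an interleaving in homology. For each $t$ they move simplices a bounded distance, so the interleaving is bounded. In both cases, apply part 2. ∎

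## 5. The algorithm

**Proof of Theorem C.** With a fixed number of variables and densely represented input, a Gröbner basis of a submodule can be computed in polynomial time. Homogenise the generators, row-reduce their monomial multiples in each degree up to the degree bound, and dehomogenise. All matrices involved have polynomial size.

The usual elimination constructions then give kernels, intersections, and saturations by one polynomial in polynomial time. Below, these operations are nested to a depth depending only on $d$. So degrees and bit sizes remain polynomial.

1. Clear denominators in the boundary matrices. Compute generators of $N'=P_{ij}$ and $N=Q_{ij}$ for each of the $O(n^2)$ possible bars. This can be done over a polynomial ring, because localisation is exact.

2. For each of the $2^d$ rings $R$ in Lemma 1, compute $N\cap R^m$ and $N'\cap R^m$ by saturating with the product of the variables. The degree bound gives a polynomially bounded $\Delta$ such that we may take $E$ to be all nonzero lattice vectors with coordinates in $[-\Delta,\Delta]$.

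3. In the coordinates $\langle w,b_i\rangle$, the hyperplanes $e^\perp$ are rational. As $d$ is fixed, there are polynomially many cones. List them, with a rational point in each.

4. For each $\sigma$, compute generators of $N^\sigma$ and $N'^\sigma$ as in Lemma 1, and translate each generator into $\Lambda_\sigma$. The results generate $N^\sigma_0$ and $N'^\sigma_0$ over $\mathbb F[\Lambda_\sigma]$. Since $E\cap\Lambda_\sigma$ spans $\sigma^\perp$, the lattice $\Lambda_\sigma$ has a basis with coordinates of absolute value at most $d\Delta$. By Cramer's rule, the exponents stay polynomially bounded in this basis.

5. Present $\mathbb F[\Lambda_\sigma]$ as $\mathbb F[y_1,\dots,y_p,z]/(zy_1\cdots y_p-1)$. Pull back both modules and compute their monomial initial modules. Then $m_\sigma$ is the number of monomials in the larger initial module but not the smaller. Testing equality determines $T$ and $q$.

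6. For the $q$-dimensional cones of $T$, this number is finite by Theorem 6. Every exponent of a counted monomial is then less than the largest degree of a generator of the smaller initial module. Otherwise, increasing that exponent would give infinitely many counted monomials. So $m_\sigma$ can be found by enumerating polynomially many monomials. ∎

## 6. The signed barcode in all degrees

For a finitely generated module $M$, let $M^{\le q}$ be its largest submodule of Krull dimension at most $q$. It consists of the elements whose translates by $\Lambda\cap\mathbb B_r$ span a space of dimension $O(r^q)$. Let $a_q(M)$ be the coefficient of $r^q$ in $\mu(M^{\le q})$. This is a Euclidean analogue of the arithmetic degree of [BM].

Let $\nu_q$ be the volume of the unit $q$-ball. The **$q$-th signed barcode** is the unique finite real combination of bars in which, for all $t\le t'$, the bars containing $[t,t']$ have total multiplicity
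$$\beta_q(t,t')=\nu_q^{-1}\,a_q\big(\operatorname{im}(H_t\to H_{t'})\big).$$
It exists by the usual inclusion–exclusion over the filter values.

**Proof of Theorem D.**

*Degree zero.* We have $H_0(K_{t'})=\bigoplus_\Gamma\mathbb F[\Lambda/\Lambda_\Gamma]$. Here $\Gamma$ runs over the components of $K_{t'}/\Lambda$, and $\Lambda_\Gamma$ is the stabiliser of a component above $\Gamma$. The image of $H_0(K_t)$ is the sum over those $\Gamma$ that contain a vertex of value at most $t$.

The growth of $\mathbb F[\Lambda/\Lambda_\Gamma]$ is the number of cosets meeting $\mathbb B_r$. Its monomial is therefore the shadow monomial of $\Gamma$ [EH, §2.3]. This module is free over the group ring of any sublattice meeting $\Lambda_\Gamma$ trivially, so all its nonzero submodules have the same exponent. Hence $\beta_q(t,t')\nu_qr^q$ is the sum of the shadow monomials of exponent $q$ of the components at time $t'$ that were born by time $t$.

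In [EH, §5.1], an epoch $[a,b)$ with shadow monomial $\kappa\nu_qr^q$, on a branch born at time $a_0$, contributes $\kappa[a_0,b)-\kappa[a_0,a)$. Its total multiplicity on bars containing $[t,t']$ is $\kappa$ if $a_0\le t$ and $a\le t'<b$, and is zero otherwise. Summing over epochs gives $\beta_q(t,t')$. So the two barcodes agree.

*Invariance.* Invariance under isometries is clear. Let $\Lambda'\subset\Lambda$ have finite index. Restriction to $\mathbb F[\Lambda']$ changes radial structures by a bounded shift. It also preserves $M^{\le q}$, since $Az$ is a finite sum of translates of $\mathbb F[\Lambda']z$. So it preserves $a_q$.

*Computation.* Suppose $X$ has dimension at most $q$. A prime filtration and (4) give
$$a_q(X)=\sum_{\dim A/\mathfrak p=q}\operatorname{length}(X_{\mathfrak p})\,a_q(A/\mathfrak p).$$
Since $A$ is regular, $\operatorname{Ext}^{d-q}_A(M,A)$ has dimension at most $q$. For each $\mathfrak p$ in the sum, $(M^{\le q})_{\mathfrak p}$ is the largest finite-length submodule of $M_{\mathfrak p}$. By local duality [BH, §3.5], its length equals that of $\operatorname{Ext}^{d-q}_A(M,A)_{\mathfrak p}$. Thus
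$$a_q(M)=a_q\big(\operatorname{Ext}^{d-q}_A(M,A)\big).$$
This Ext module is obtained as a subquotient of a free module by $O(d)$ kernel computations. Section 5 then applies.

*Stability.* The alternating distance is $W_1^\pm(\xi,\eta)=W_1(\xi^++\eta^-,\xi^-+\eta^+)$, with $\ell_1$ ground cost and transport to the diagonal allowed. It is summed over $q$, and it satisfies the triangle inequality [EH, §5.2]. We follow the interpolation argument of [EH, §5.5].

Fix a total order on the orbits of cells that is compatible with the face relation. Write the $q$-th signed barcode of the resulting index filter as $\sum c_{ab}[a,b)$, where $a,b$ are orbits and $b$ may be $\infty$. If $F$ is nondecreasing along this order, its signed barcode is $\sum c_{ab}[F(a),F(b))$, with empty bars omitted, because both have the same $\beta_q$.

If $G$ is also nondecreasing along the order, moving corresponding bars to each other costs at most
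$$\Big(\sum|c_{ab}|\Big)\sum_{\text{orbits }a}|F(a)-G(a)|.$$
There are finitely many orders and values of $q$, so one constant works for all of them. For general $F$ and $G$, divide the segment between them into finitely many pieces, each compatible with one order. The cellular $\ell_1$-distances add along the segment, and the triangle inequality finishes the proof. ∎

## 7. Every module occurs in three-space

**Proof of Theorem E.** Write $M$ as the cokernel of a matrix with $m$ rows. Since $\mathbb F$ is a prime field, we may take the entries to come from $\mathbb Z[\Lambda]$.

In $\mathbb R^3/\Lambda$, choose $m$ disjoint small balls, each containing an unknotted polyhedral solid torus. Let $K_2$ be the complement in $\mathbb R^3$ of the interiors of all lifts of these solid tori. It is connected. By Mayer–Vietoris, $H_1(K_2;\mathbb Z)=\mathbb Z[\Lambda]^m$, with the meridians as a basis.

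Represent each column of the matrix by a closed polygonal curve in the interior of $K_2$. By general position, we may assume that their projections to $\mathbb R^3/\Lambda$ are simple and disjoint. Let $K_1$ be the union of all their translates, and let $K_3=\mathbb R^3$. Choose a periodic triangulation in which $K_1$ and $K_2$ are subcomplexes.

Every $1$-cycle bounds in $K_3$, so
$$M_{[2,3)}=Z_2/(Z_1+B_2)=\operatorname{coker}\big(H_1(K_1)\to H_1(K_2)\big)\cong M.\qquad∎$$

**Example (chain mail).** Take $M=A/(f)$, where $f$ is neither zero nor a unit. Then $N^\sigma=(\operatorname{in}_wf)$ for $w\in\sigma$. So $q=2$, and the two-dimensional cones of $T$ subdivide the normal cones of the edges of the Newton polytope of $f$. The weight $m_\sigma$ is the lattice length of the corresponding edge. Formula (1) becomes
$$\mu([2,3))=\frac{r^2}{2\operatorname{covol}\Lambda}\sum_{\text{edges}}(\text{length})\cdot(\text{exterior angle}).$$

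For $\Lambda=\mathbb Z^3$ and $f=1+x_1+x_2$, the rings are linked in a honeycomb pattern, and the monomial is $\frac\pi2(2+\sqrt2)\,r^2$. For $f=1$, they are linked in pairs, and the bar is absent. Yet the sublevel sets, and also their complements, have the same periodic merge trees in the two cases. So the dual merge trees proposed in [EH, §7] as a partial approach cannot recover all of degree one.

## 8. Shift vectors of Delaunay triangulations

Edelsbrunner and Heiss ask whether some basis, such as an LLL-reduced one, bounds the parameter $D$ for periodic Delaunay triangulations by a function of $d$ alone. They prove this for orthogonal bases.

**Proposition 8.** *In an LLL-reduced basis of $\Lambda$, every Delaunay edge of a $\Lambda$-periodic point set has a shift vector bounded by a function of $d$ alone.*

*Proof.* Write the Gram–Schmidt decomposition as $b_i=b_i^*+\sum_{j<i}g_{ij}b_j^*$. By [LLL], for $j<i$,
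$$|g_{ij}|\le\tfrac12,\qquad|b_j^*|^2\le2^{i-j}|b_i^*|^2,\qquad|b_i|^2\le2^{i-1}|b_i^*|^2.$$
Let $xy$ be a Delaunay edge, and let $o$ be the centre of an empty sphere through $x$ and $y$. Put $z=o-x=\sum\zeta_jb_j^*$. The points $x\pm b_i$ are not inside the sphere, so $|\langle z,b_i\rangle|\le|b_i|^2/2$. Expanding and dividing by $|b_i^*|^2$ gives
$$|\zeta_i|\le2^{i-2}+\sum_{j<i}2^{i-j-1}|\zeta_j|.$$
So the $\zeta_i$ are bounded in terms of $d$. The change of basis is unitriangular with bounded entries, so the coordinates of $z$ in the basis $(b_i)$ are bounded too.

The same holds for $o-y$, and hence for $y-x$. The shift vector records the difference between the unit cells containing $x$ and $y$. It differs from the coordinate vector of $y-x$ by less than $1$ in each entry. ∎
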